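\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbf{E}}
\newcommand{\ind}[1]{\mathbf{1}\!\left[#1\right]}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\low}{\underline{\theta}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\title{Mechanism Design under Costly Signaling:\\ the Limits of Non-Coordination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planner implements a monotone allocation rule by asking agents for costly signals, and wants to leave them as well off as possible. Li and Qiu showed that non-coordination (all-pay) mechanisms are optimal when certainty-equivalent signals increase with type. We give a weaker condition that is both necessary and sufficient: the ratio of a higher type's marginal cost to a lower type's must be the same for winners and losers, and nondecreasing over the signals the lower type can afford. Whether or not the condition holds, one mechanism is best for all types at once, and we characterize it. Under the opposite curvature it is a second-price mechanism.
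\end{abstract}

\noindent{\small\textbf{\textit{JEL---}} D47, D61, D82}

\section{Introduction}

A planner who allocates resources by costly signals must decide who bears the cost. She can let each agent produce a signal that depends on his own type alone, as in an all-pay contest. She can also collect reports first and request signals selectively, for instance only from winners. \citet{LQ} call mechanisms of the first kind \emph{non-coordination} mechanisms. Their main theorem says that these are best for every type, for every monotone allocation rule, if preferences satisfy single crossing and Increasing Certainty Equivalence (ICE). ICE asks that the sure signal equivalent to any lottery over signals be higher for higher types.

Their partial converse covers the polar case in which certainty equivalents strictly decrease for every lottery. It uses a two-point type distribution and does not identify the best mechanism. They also give no primitive description of ICE without additive separability. We ask two questions: exactly when is non-coordination optimal, and what should replace it otherwise?

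Our main result answers the first question (Theorem~\ref{thm:main}). Non-coordination is optimal for every monotone rule \emph{if and only if} ICE holds on the lotteries that the lower type would accept. This is strictly weaker than ICE, and it has a simple form for separable and non-separable utilities alike. Divide a higher type's marginal cost of signaling by a lower type's. The ratio must be nondecreasing in the signal, and it must not depend on whether the agent wins. The second requirement is an equality, so non-coordination is fragile outside the separable class.

For the second question, we show that every monotone rule has an implementation that is best for all types simultaneously, with no curvature assumption (Theorem~\ref{thm:opt}). With finitely many types it is found by solving one linear program per type. Under the curvature opposite to ICE it is a second-price mechanism (Theorem~\ref{thm:threshold}). We also give an exact test for a single allocation rule (Theorem~\ref{thm:fixed}) and bound the gain from coordination (Proposition~\ref{prop:value}). The following example shows that coordination can help in a standard application.

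\begin{example}\label{ex:intro}
Two agents value one item at $1$. Each has a private budget, equal to $L=\frac14$ or $H=1$ with equal probability, independently. Spending above the budget carries a premium, as in \citet{CG}: signal $s$ costs $s+2(s-\theta)^+$. The item goes to the higher type and a fair coin settles ties, so $L$ wins with probability $\frac14$ and $H$ with probability $\frac34$.

\textbf{All-pay mechanism.} Type $L$ sends $0$. To deter him, the signal of $H$ must cost $L$ at least $\frac12$, so it is at least $\frac13$. Type $H$ obtains at most $\frac34-\frac13=\frac5{12}$.

\textbf{Second-price mechanism.} A winner who would also have won by reporting $L$ is asked for nothing. Any other winner is asked for the signal $\frac12$, which costs $L$ exactly $1$. Losers do not signal. Type $L$ gains nothing by lying, even if he may walk away after seeing the request. Type $H$ obtains $\frac14+\frac12\cdot\frac12=\frac12>\frac5{12}$.

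Coordination helps because the advantage of $H$ lies entirely in large signals. It is better to request a large signal occasionally than a moderate one always.\footnote{\citet[Section 3.1]{LQ} list this cost function among those satisfying ICE. Their check is valid only for signals above the budget. Here an even lottery between signals $0$ and $\frac12$ has certainty equivalent $\frac13$ for $L$ and $\frac14$ for $H$, so ICE fails. This affects the application, not their theorem.}
\end{example}

Section~\ref{sec:model} sets up the model and Section~\ref{sec:main} states the characterization. Section~\ref{sec:coord} describes optimal coordination. Section~\ref{sec:disc} treats a given allocation rule and the size of the gain. Proofs are in the appendix.

\subsection{Related Work}

The closest paper is \citet{LQ}. We take from it the model, the ICE condition, and the idea of replacing a lottery by its certainty equivalent. \citet{LQ2} apply that paper to linear falsification costs. The observation that obedience reduces to a participation constraint after each recommendation also appears in \citet{PS}. With quasi-linear money burning \citep{HR,Con} or multiplicative costs \citep{FK}, the ratio of marginal costs is constant and our condition holds trivially.

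A second strand asks when randomization helps in screening \citep{AS,Str,Hel}. \citet{GL} give a necessary and sufficient condition for a deterministic local optimum to admit a local stochastic improvement. The perturbation behind Theorem~\ref{thm:fixed} is in their spirit. Our conditions concern global optimality, and our agents may reject a realization after seeing it.

Theorem~\ref{thm:opt} extends least-cost separation \citep{Ril,MT} to lotteries with this right of rejection. Solving a problem with incentive constraints in one direction only, and then verifying the others, is a method used for auctions by \citet{Moo}.

Finally, \citet{MR} and \citet{CG} study auctions with risk-averse or financially constrained bidders. \citet{Mat} shows that bidders with decreasing absolute risk aversion prefer the second-price to the first-price auction. Theorem~\ref{thm:threshold} shows that they prefer it to every mechanism in our class with the same allocation. The second-price mechanism itself is Vickrey's, in the form used for general preferences by \citet{SS}. Our optimality proof puts multipliers on non-local incentive constraints, as \citet{CS} do in a different problem.

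\section{Model}\label{sec:model}

A principal has $k$ identical items for $n>k$ agents. Types are independent, and the type of agent $i$ has compact support $\Theta_i\subset\mathbb R$, for example a finite set or an interval. An agent of type $\theta$ who produces signal $s\ge0$ and receives an item with probability $x$ has expected utility $u_i(x,s,\theta)$. We call $(x,s)$ an \emph{outcome}. We drop the index $i$ when discussing one agent, and all assumptions apply to every agent.

\begin{assumption}[regularity]\label{as:reg}
The function $u$ is continuous, affine and strictly increasing in $x$, and weakly decreasing in $s$. Some signal $\bar s$ is prohibitive: $u(1,\bar s,\theta)<u(0,0,\theta)$ for all $\theta$.\footnote{\citet{LQ} do not assume a prohibitive signal. It exists whenever costs grow without bound, and we use it to guarantee that certainty equivalents and optimal mechanisms exist. We do not need their assumptions that $u$ is bounded and increasing in $\theta$.}
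\end{assumption}

\begin{assumption}[weak single crossing]\label{as:sc}
Let $\theta'>\theta$, $x'\ge x$ and $s'\ge s$. If type $\theta$ weakly (strictly) prefers $(x',s')$ to $(x,s)$, then type $\theta'$ weakly (strictly) does too.
\end{assumption}

A positive affine transformation of each type's utility changes neither incentives nor type-by-type comparisons. We therefore normalize $u(x,0,\theta)=x$ and write
\[
u(x,s,\theta)=x-c(x,s,\theta).
\]
Thus $c(1,s,\theta)$ is the cost of the signal to a winner and $c(0,s,\theta)$ its cost to a loser, both in units of the item's value. Utility is \emph{separable} if $c$ does not depend on $x$. Let $b(\theta)=\min\{s:u(1,s,\theta)=0\}$ be the signal that exhausts the value of the item.

\paragraph{Mechanisms.} Agents report their types. The principal then privately recommends a signal to each, possibly at random and as a function of all reports. An agent who complies receives an item with a probability that may depend on all reports and signals. An agent who does not comply receives nothing, so his best alternative is to walk away with payoff $0$. A mechanism \emph{implements} the interim allocations and utilities $(\bQ,\bU)$ if reporting truthfully and complying is optimal for every type and yields these quantities. In a \emph{non-coordination} mechanism, each recommendation is a deterministic function of the agent's own report, and the allocation depends only on signals.

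The profile $\bQ$ is \emph{feasible} if some ex post allocation rule induces it. It is \emph{monotone} if each $Q_i$ is nondecreasing.

\paragraph{Interim approach.} A \emph{lottery} is a distribution $G$ on $[0,1]\times[0,\bar s]$. We read $s$ as the recommendation and $x$ as the probability of winning given $s$. With $u^+=\max\{u,0\}$, let
\[
q(G)=\E_G[x],\qquad V(G,\theta)=\E_G[u^+(x,s,\theta)].
\]
So $V$ is the value of the lottery to an agent who may walk away. A \emph{menu for $Q$} is a family $(G_\theta)_{\theta\in\Theta}$ with $q(G_\theta)=Q(\theta)$. It generates the utility $U(\theta)=\E_{G_\theta}[u(x,s,\theta)]\le Q(\theta)$. It is \emph{incentive compatible} (IC) if
\begin{equation}\label{eq:IC}
U(\theta)\ge V(G_{\theta'},\theta)
\end{equation}
for all $\theta,\theta'$, and \emph{upward IC} if \eqref{eq:IC} holds for all $\theta\le\theta'$. The case $\theta=\theta'$ is obedience.

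\begin{lemma}\label{lem:menu}
If a mechanism implements $(\bQ,\bU)$, then $\bQ$ is feasible and each $U_i$ is generated by an IC menu for $Q_i$. Conversely, if $\bQ$ is feasible and each $U_i$ is generated by a measurable IC menu for $Q_i$, then some mechanism implements $(\bQ,\bU)$. Both statements also hold for non-coordination mechanisms and menus of degenerate lotteries.
\end{lemma}

\paragraph{Principal's payoff.} The principal maximizes a weighted sum of interim utilities subject to implementing a given $\bQ$. Our comparisons hold type by type, so the weights play no role.

\section{Optimality of Non-coordination Mechanisms}\label{sec:main}

\subsection{Assumptions}

Fix $\theta<\theta'$ and let $T=\{(x,w):0\le w\le x\le1\}$. For $(x,w)\in T$, choose a signal $s$ with $u(x,s,\theta)=w$ and set
\[
\Phi_{\theta\theta'}(x,w)=u(x,s,\theta').
\]
This is what the higher type gets from an outcome that has winning probability $x$ and is worth $w$ to the lower type. It does not depend on the choice of $s$ (Lemma~\ref{lem:phi}).

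\begin{definition}
Utility satisfies \emph{acceptable ICE} if $\Phi_{\theta\theta'}$ is concave on $T$ for all $\theta<\theta'$.
\end{definition}

To see the link with ICE, take a lottery $G$ all of whose outcomes type $\theta$ accepts, and let $w=V(G,\theta)$. Type $\theta'$ obtains $\E_G[\Phi_{\theta\theta'}(x,u(x,s,\theta))]$ from $G$. He obtains $\Phi_{\theta\theta'}(q(G),w)$ if the signal is replaced by the certainty equivalent of type $\theta$. Concavity says exactly that he weakly prefers the replacement. ICE implies this preference for all lotteries, acceptable or not, so it implies acceptable ICE.

\subsection{Main Theorem}

\begin{theorem}[Characterization of Non-coordination]\label{thm:main}
Under Assumptions~\ref{as:reg} and~\ref{as:sc}, the following are equivalent.
\begin{enumerate}
\item[(a)] Whenever $(\bQ,\bU)$ is implementable and $\bQ$ is monotone, some non-coordination mechanism implements $\bQ$ and gives every type $\theta$ of every agent $i$ at least $U_i(\theta)$.
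\item[(b)] Every agent's utility satisfies acceptable ICE.
\item[(c)] For every agent and all $\theta<\theta'$, there is a nondecreasing function $\lambda:[0,b(\theta))\to\mathbb R_+$ such that
\begin{equation}\label{eq:ratio}
c(x,s,\theta')=\int_0^s\lambda(\sigma)\dd_\sigma c(x,\sigma,\theta)
\qquad\text{for }x\in\{0,1\}\text{ and }s<b(\theta).
\end{equation}
\end{enumerate}
\end{theorem}

The equivalence holds for any fixed numbers of agents and items and any fixed priors. When marginal costs are continuous and positive, (c) says that
\[
\frac{c_s(1,s,\theta')}{c_s(1,s,\theta)}=\frac{c_s(0,s,\theta')}{c_s(0,s,\theta)},
\quad\text{and this ratio is nondecreasing on }[0,b(\theta)).
\]
If the two ratios differed, the planner could shift signaling toward the state, winning or losing, in which the higher type has a comparative advantage. If the ratio fell, she could spread the signal out, as in Example~\ref{ex:intro}. The theorem says that coordination has no other source of value.

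\paragraph{Proof Sketch.} \textbf{Sufficiency.} Replace each type's lottery by his certainty equivalent. By concavity, no lower type wants to imitate him. Higher types may now want to deviate downward, but Theorem~\ref{thm:opt} below shows that downward constraints can be restored without hurting anyone.

\textbf{Necessity.} A failure of concavity yields a lottery that deters $\theta$ and gives $\theta'$ more than any sure signal that deters $\theta$. We embed it in a mechanism for a two-valued allocation rule.

\textbf{The ratio condition.} Utility is affine in $x$, so $\Phi_{\theta\theta'}$ is affine along the segment traced out by a fixed signal. A concave function that is affine along a segment has one supporting plane along all of it. The slope of that plane in $w$ is $\lambda(s)$, which is therefore common to winners and losers.

\paragraph{Falsification Costs.} Let $c=C((s-\theta)^+)$ with $C$ smooth, convex and strictly increasing from $C(0)=0$. Condition (c) holds if $\log C'$ is concave on $\{z:0<C(z)<1\}$. For $C(z)=2(e^{z^2}-1)$ we have $(\log C')''=2-z^{-2}$, which is negative on that set and positive for $z>1/\sqrt2$. So non-coordination is optimal although ICE fails.

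\paragraph{Financial Constraints.} Let $c=s+R((s-\theta)^+)$, with $R$ convex, $R(0)=0$ and $R'>0$ on $(0,\infty)$. If $0<\theta<1$ and $\theta<\theta'$, the ratio equals $1$ below $\theta$ and is smaller just above $\theta$. So (c) fails for every such premium $R$.

\section{Optimal Coordination}\label{sec:coord}

\subsection{The Best Implementation}

For a monotone $Q$, let $U^*(\theta)$ be the supremum of $U(\theta)$ over all upward IC menus for $Q$. Let $U^\dagger(\theta)$ be the same supremum over menus of degenerate lotteries. A subscript $D$ indicates that the type space is replaced by $D\subseteq\Theta$.

\begin{theorem}[Optimal Implementation]\label{thm:opt}
Under Assumptions~\ref{as:reg} and~\ref{as:sc}, let $\bQ$ be feasible and monotone. Then $(\bQ,\bU^*)$ is implementable, and $(\bQ,\bU^\dagger)$ is implementable by a non-coordination mechanism. Moreover:
\begin{enumerate}
\item[(i)] If $\Theta=\{\theta_0<\dots<\theta_m\}$, then
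\[
U^*(\theta_j)=\max_G\big\{V(G,\theta_j):\ q(G)=Q(\theta_j),\ V(G,\theta_l)\le U^*(\theta_l)\text{ for all }l<j\big\}.
\]
\item[(ii)] In general, $U^*(\theta)=\inf_DU^*_D(\theta)$ and $U^\dagger(\theta)=\inf_DU^\dagger_D(\theta)$, where $D$ ranges over the finite subsets of $\Theta$ with largest element $\theta$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:menu}, no implementation of $\bQ$ gives any type more than $\bU^*$. Hence one mechanism is optimal for all welfare weights. Likewise, $\bU^\dagger$ is the best that non-coordination can do.

Downward constraints can be ignored for the following reason. Suppose a type envies the lottery of a lower type. Give him the outcomes that he would accept from it, and raise both the winning probability and the signal along his indifference curves until he reaches his own allocation. Single crossing ensures that this attracts nobody below him.

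\subsection{Second-Price Mechanisms}

For a monotone $Q$, define
\[
p(r)=\sup\{b(t):Q(t)<r\},\qquad\sup\emptyset=0.
\]
The \emph{second-price menu} draws $r$ uniformly from $[0,1]$. It gives type $\theta$ the outcome $(1,p(r))$ if $r\le Q(\theta)$, and $(0,0)$ otherwise. Suppose one item goes to the highest of $n$ i.i.d.\ atomless types. Then this menu is the second-price auction in which type $\theta$ bids $b(\theta)$ and the price is paid in signals.

\begin{definition}\label{def:wdce}
Utility has \emph{winner-only decreasing certainty equivalence} (WDCE) if, for all $\theta<\theta'$, the function $\Phi_{\theta\theta'}(1,\cdot)$ is convex and $\Phi_{\theta\theta'}(x,w)\le x\,\Phi_{\theta\theta'}(1,w/x)$ for $x>0$.
\end{definition}

This reverses acceptable ICE on the lotteries in which only winners signal. It holds whenever every $\Phi_{\theta\theta'}$ is convex.

\begin{theorem}[Optimality of the Second Price]\label{thm:threshold}
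Under Assumptions~\ref{as:reg} and~\ref{as:sc} and WDCE, the second-price menu is IC and optimal for every monotone $Q$:
\[
U^*(\theta)=\int_0^{Q(\theta)}u(1,p(r),\theta)\dd r .
\]
\end{theorem}

\paragraph{Separable Costs.} On $[0,b(\theta)]$ we can write $c(s,\theta')=\psi(c(s,\theta))$, so that $\Phi_{\theta\theta'}(x,w)=x-\psi(x-w)$. The all-pay format is optimal for all monotone rules exactly when every such $\psi$ is convex on $[0,1]$. The second-price format is optimal when every $\psi$ is concave, as in Example~\ref{ex:intro}.

\paragraph{Risk Aversion.} Before normalization, let utility be
\begin{equation}\label{eq:ra}
x\,g(\theta-s)+(1-x)\,g(-s),\qquad\theta>0,\quad g'>0,\quad g''\le0 .
\end{equation}
Assumptions~\ref{as:reg} and~\ref{as:sc} hold, because the derivative $xg'(\theta-s)$ in $\theta$ increases in $(x,s)$. If $g$ has nonincreasing absolute risk aversion, then $g(\theta'-s)$ is a convex function of $g(\theta-s)$ \citep{Pra}. This is the first part of WDCE. For the second part, type $\theta$ is indifferent between $(x,s)$ and receiving $(1,s')$ with probability $x$ and $(0,0)$ otherwise when
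\[
x\,[g(\theta-s)-g(\theta-s')]=(1-x)\,[g(0)-g(-s)].
\]
Then $s'\ge s$, and concavity makes the left side weakly smaller for $\theta'$. So WDCE holds, and the second-price menu is optimal for every type.

\section{Discussions}\label{sec:disc}

\subsection{A Given Allocation Rule}

Theorem~\ref{thm:main} concerns all monotone rules at once. In smooth environments we can also decide the question for one rule.

\begin{assumption}[smoothness]\label{as:smooth}
The type space is an interval $[\low,\bar\theta]$, and $u$ is twice continuously differentiable with $u_s<0$. If $\theta'>\theta$, $x'>x$, $s'\ge s$ and type $\theta$ weakly prefers $(x',s')$ to $(x,s)$, then type $\theta'$ strictly does.
\end{assumption}

Let $s^\dagger(\theta)$ solve $u(Q(\theta),s^\dagger(\theta),\theta)=U^\dagger(\theta)$, and let $\mu(\theta)$ be the value of $u_{s\theta}/u_s$ at $(Q(\theta),s^\dagger(\theta),\theta)$. Let $A(\theta)$ be the set of outcomes with $u(x,s,\theta)\ge0$. If $Q(\low)=0$, require in addition that $u(x,s,\low)\le0$, since otherwise the lowest type would misreport in the hope of drawing that outcome.

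\begin{theorem}[Test for One Rule]\label{thm:fixed}
Under Assumptions~\ref{as:reg}--\ref{as:smooth}, let $Q$ be continuous and strictly increasing. Then $U^\dagger=U^*$ if and only if, for all $\theta\in(\low,\bar\theta)$ and $(x,s)\in A(\theta)$,
\begin{equation}\label{eq:test}
u_\theta(x,s,\theta)-u_\theta(x,s^\dagger(\theta),\theta)\le\mu(\theta)\big[u(x,s,\theta)-u(x,s^\dagger(\theta),\theta)\big].
\end{equation}
In particular, $U^\dagger\ne U^*$ if $(u_{s\theta}/u_s)(x,s^\dagger(\theta),\theta)$ depends on $x$ for some interior $\theta$.
\end{theorem}

Normalization shifts $u_{s\theta}/u_s$ by a function of $\theta$ alone. For \eqref{eq:ra}, this ratio is $0$ at $x=0$ and $g''/g'$ at $x=1$. So if $g''<0$, non-coordination is suboptimal for \emph{every} continuous, strictly increasing rule, however mild the risk aversion.

\subsection{The Value of Coordination}

Recall that utility is measured in units of the item's value.

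\begin{proposition}\label{prop:value}
Under Assumptions~\ref{as:reg} and~\ref{as:sc}, let $Q$ be monotone.
\begin{enumerate}
\item[(i)] If utility is separable, then $U^*-U^\dagger\le1-1/e$.
\item[(ii)] If it is separable and satisfies WDCE, then $U^*-U^\dagger\le1/2$, and this constant is the best possible.
\item[(iii)] Without separability, $U^*-U^\dagger$ can be arbitrarily close to $1$.
\end{enumerate}
\end{proposition}

\section{Conclusions}

Non-coordination is optimal for all monotone rules exactly when the marginal cost ratio of any two types is common to winners and losers and nondecreasing over affordable signals. When this fails, a best mechanism still exists, and under the opposite curvature it is a second-price mechanism.

Some questions remain. We have shown only that WDCE is sufficient for the second price to be optimal. For preferences of mixed curvature, Theorem~\ref{thm:opt} gives a recursion rather than a formula. We have not determined the best constant in Proposition~\ref{prop:value}(i), which lies between $1/2$ and $1-1/e$. Finally, our results use the agents' right to walk away, and we have not studied the model without it.

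\appendix

\section{Preliminaries}

\begin{proof}[Proof of Lemma~\ref{lem:menu}]
Given a mechanism, let $G_\theta$ be the distribution of $(x,s)$ after report $\theta$, where $s$ is the recommendation and $x$ is the probability of winning given $s$ and compliance. By independence it does not depend on the true type. Obedience forces $s\le\bar s$ almost surely. Since $u$ is affine in $x$, the mechanism's incentive constraints are \eqref{eq:IC}. A non-coordination mechanism yields degenerate lotteries.

Conversely, fix an ex post rule inducing $\bQ$, and use it to draw a set of at most $k$ winners. If agent $i$ is a winner, draw $(x,s)$ with density $x/Q_i(\theta_i)$ relative to his lottery. Otherwise use the density $(1-x)/(1-Q_i(\theta_i))$. Recommend $s$, and give items to the winners who comply. From the agent's viewpoint $(x,s)$ is distributed as his lottery, and he is a winner with probability $x$ given $(x,s)$. He observes only $s$, so reporting $\theta'$ yields at most $V(G_{\theta'},\theta)$. Truthful compliance yields $U(\theta)$.

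For degenerate menus we follow \citet{LQ}. By IC, types who send the same signal have the same allocation. Redraw each agent's type from the prior conditional on his signal, and apply the ex post rule to the redrawn types. On the null set of signals where the conditional distribution is not pinned down, use any type who sends that signal. An agent whose signal no type sends receives nothing.
\end{proof}

\begin{lemma}\label{lem:phi}
For $\theta<\theta'$, the function $\Phi=\Phi_{\theta\theta'}$ is well defined, continuous, and nondecreasing in $w$. Moreover:
\begin{enumerate}
\item[(i)] $u^+(x,s,\theta)\le u^+(x,s,\theta')\le\Phi(x,u^+(x,s,\theta))$, and the second inequality is an equality if $u(x,s,\theta)\ge0$. In particular, $V(G,\cdot)$ and $b$ are nondecreasing.
\item[(ii)] If $0\le w'\le\Phi(x,w)$ and $s$ is the largest signal with $u(x,s,\theta')=w'$, then $u(x,s,\theta)\le w$.
\end{enumerate}
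\end{lemma}

\begin{proof}
For $(x,w)\in T$, a signal with $u(x,s,\theta)=w$ exists by the intermediate value theorem. If $s<s'$ are two such signals, Assumption~\ref{as:sc} gives $u(x,s',\theta')\ge u(x,s,\theta')$, so equality holds. Thus $\Phi$ is well defined, and it is nondecreasing in $w$ because $u$ decreases in $s$. It is continuous because $(x,s)\mapsto(x,u(x,s,\theta))$ is a continuous map from the compact set of acceptable outcomes onto $T$, hence a quotient map.

Applying Assumption~\ref{as:sc} to $(x,s)$ and $(w,0)$ gives $\Phi(x,w)\ge w$. This proves (i) when $u(x,s,\theta)\ge0$. Otherwise $s$ exceeds a signal at which $u(x,\cdot,\theta)$ vanishes, so $u^+(x,s,\theta')\le\Phi(x,0)$.

For (ii), choose $\sigma$ with $u(x,\sigma,\theta)=w$. Then $u(x,\sigma,\theta')\ge w'$, so $\sigma\le s$ by the maximality of $s$.
\end{proof}

Let $\K$ be either the set of all lotteries or the set of degenerate lotteries. Both are weakly compact.

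\begin{lemma}[upgrading]\label{lem:up}
Let $G\in\K$, $\theta\in\Theta$ and $q\in[q(G),1]$. There is $G'\in\K$ with $q(G')=q$,
\[
\E_{G'}[u(x,s,\theta)]=V(G',\theta)=V(G,\theta),\qquad V(G',t)\le V(G,t)\text{ for all }t<\theta.
\]
\end{lemma}

\begin{proof}
First replace each outcome with $u(x,s,\theta)<0$ by $(0,0)$. This preserves $V(\cdot,\theta)$, and raises neither $q(\cdot)$ nor any $V(\cdot,t)$. Next send each outcome $(x,s)$ to $(x',s')$, where $x'=x+\beta(1-x)$ and $s'$ is the least signal $s'\ge s$ with $u(x',s',\theta)=u(x,s,\theta)$. It exists because $u(x',s,\theta)\ge u(x,s,\theta)\ge0>u(x',\bar s,\theta)$. Choose $\beta\in[0,1]$ so that the mean allocation is $q$. No type $t<\theta$ strictly prefers $(x',s')$ to $(x,s)$, since type $\theta$ would then do so too.
\end{proof}

\section{Proof of Theorem~\ref{thm:opt}}

We prove this theorem first because the others use it. Write $U^\K$ for $U^*$ or $U^\dagger$, according to the choice of $\K$.

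\paragraph{Step 1: The supremum is attained.} Upward IC menus exist: give each type $\theta$ the upgrade of $(0,0)$ to allocation $Q(\theta)$, which is worth $0$ to him and to all lower types. Now fix $\theta$, take upward IC menus whose utility at $\theta$ tends to $U^\K(\theta)$, and let $G_\theta$ be a weak limit point of their lotteries for $\theta$. Then
\[
q(G_\theta)=Q(\theta),\qquad\E_{G_\theta}[u(x,s,\theta)]=U^\K(\theta),\qquad V(G_\theta,t)\le U^\K(t)\text{ for }t\le\theta.
\]
So $(G_\theta)$ is an upward IC menu generating $U^\K$.

\paragraph{Step 2: Downward constraints hold.}

\begin{claim}\label{cl:block}
If $G\in\K$ satisfies $V(G,t)\le U^\K(t)$ whenever $Q(t)<q(G)$, then $V(G,t)\le U^\K(t)$ for all $t$.
\end{claim}

\begin{proof}
Each $t$ with $V(G,t)>U^\K(t)$ has $Q(t)\ge q(G)$. Replace his lottery $G_t$ by the upgrade of $G$ for $t$ to allocation $Q(t)$. The new menu generates $\hat U=\max\{U^\K,V(G,\cdot)\}$. A type $t'\le t$ values a replaced lottery at most at $V(G,t')$, and an unchanged one at most at $U^\K(t')$. So the new menu is upward IC, and $\hat U\le U^\K$ by the definition of $U^\K$.
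\end{proof}

Since $Q$ is monotone, $Q(t)<Q(\theta)$ implies $t<\theta$. The claim therefore applies to each $G_\theta$, and the menu is IC.

\paragraph{Step 3: Measurability.} The function $U^\K=\max_{\theta'}V(G_{\theta'},\cdot)$ is continuous, as the maximum of an equicontinuous family. Hence the set of triples $(\theta,q,G)\in\Theta\times[0,1]\times\K$ with
\[
q(G)=q,\qquad\E_G[u(x,s,\theta)]=U^\K(\theta),\qquad V(G,\cdot)\le U^\K
\]
is compact. By the Kuratowski--Ryll-Nardzewski selection theorem, $G$ can be chosen as a Borel function of $(\theta,q)$ on the projection of this set. Substituting $q=Q(\theta)$ gives a measurable IC menu, and Lemma~\ref{lem:menu} implements it.

\paragraph{Step 4: The formulas.} In (i), $G_{\theta_j}$ is feasible and attains $U^*(\theta_j)$. By Claim~\ref{cl:block}, no feasible lottery gives more.

In (ii), let $a=\inf_DU^\K_D(\theta)$. Restricting a menu to $D$ shows that $U^\K(\theta)\le a$. For each $D$, consider the families $(G_t)_{t\le\theta}$ in $\K$ whose restriction to $D$ is an upward IC menu for $Q$ giving $\theta$ at least $a$. These sets are closed in the product topology, are nonempty by Step~1, and shrink as $D$ grows. By Tychonoff's theorem they have a common element. Extend it to types above $\theta$ by upgrades of $(0,0)$. The result is upward IC, so $U^\K(\theta)\ge a$. \qed

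\section{Proof of Theorem~\ref{thm:main}}

\paragraph{Step 1: (b) implies (a).} Let $(G_\theta)$ be an IC menu for a monotone $Q$, generating $U$. Let $s(\theta)$ be the largest signal with $u(Q(\theta),s(\theta),\theta)=U(\theta)$. For $\theta<\theta'$, Lemma~\ref{lem:phi}(i) and Jensen's inequality give
\[
U(\theta')\le\E_{G_{\theta'}}\big[\Phi_{\theta\theta'}(x,u^+(x,s,\theta))\big]\le\Phi_{\theta\theta'}\big(Q(\theta'),V(G_{\theta'},\theta)\big).
\]
Lemma~\ref{lem:phi}(ii) then gives $u(Q(\theta'),s(\theta'),\theta)\le V(G_{\theta'},\theta)\le U(\theta)$. As $U\ge0$, the outcomes $(Q(\theta),s(\theta))$ form an upward IC degenerate menu generating $U$. Hence $U^\dagger\ge U$, and Theorem~\ref{thm:opt} gives (a).

\paragraph{Step 2: (a) implies (b).} Suppose $\Phi=\Phi_{\theta\theta'}$ is not concave for some agent. Then there is a two-point lottery $G$, with both outcomes acceptable to $\theta$, such that
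\[
V(G,\theta')>\Phi(q,w),\qquad\text{where }q=q(G),\ w=V(G,\theta).
\]
Let $Q(t)=w$ for $t\le\theta$ and $Q(t)=q$ for $t>\theta$, and give the other agents nothing. This profile is feasible and monotone.

Claim~\ref{cl:block}, applied to the outcome $(w,0)$, gives $U^*\ge w$. For $t\le\theta$ we therefore have $V(G,t)\le V(G,\theta)=w\le U^*(t)$. Applying the claim to $G$ gives $U^*(\theta')\ge V(G,\theta')>\Phi(q,w)$.

In a non-coordination mechanism, $\theta'$ receives an outcome $(q,s)$ with $u^+(q,s,\theta)\le Q(\theta)=w$. By Lemma~\ref{lem:phi} his utility is at most $\Phi(q,w)$. Since $(\bQ,\bU^*)$ is implementable, (a) fails.

\paragraph{Step 3: (c) implies (b).} Equation \eqref{eq:ratio} extends to all $x\in[0,1]$ by linearity and to $s=b(\theta)$ by continuity. Since $\lambda$ is nondecreasing, for $s<b(\theta)$ and $\sigma\le b(\theta)$,
\begin{equation}\label{eq:support}
c(x,\sigma,\theta')-c(x,s,\theta')\ge\lambda(s)\,[c(x,\sigma,\theta)-c(x,s,\theta)].
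\end{equation}
Every point of $T$ is attained by a signal at most $b(\theta)$, and every point other than $(1,0)$ by a smaller signal. So \eqref{eq:support} says that the affine function
\begin{equation}\label{eq:plane}
\ell_s(x,w)=u(x,s,\theta')+\lambda(s)\,[w-u(x,s,\theta)]
\end{equation}
lies above $\Phi$ on $T$. It touches $\Phi$ wherever $w=u(x,s,\theta)$. Thus $\Phi$ has a supporting plane at every point of $T$ except possibly one vertex, and it is concave.

\paragraph{Step 4: (b) implies (c).} For $s<b(\theta)$, the set $I_s=\{x\in[0,1]:u(x,s,\theta)\ge0\}$ is a nondegenerate interval containing $1$. It shrinks as $s$ grows. We define $\lambda(s)\ge0$ so that \eqref{eq:support} holds for all $\sigma<b(\theta)$ and $x\in I_\sigma$.

If $c(\cdot,s,\theta)\equiv0$, then $c(\cdot,s,\theta')\equiv0$ by Lemma~\ref{lem:phi}(i), and $\lambda(s)=0$ works.

Otherwise, the relative interior of the segment $\{(x,u(x,s,\theta)):x\in I_s\}$ lies in the interior of $T$. Take a supporting plane of $\Phi$ at one of these points, and let $\lambda(s)\ge0$ be its slope in $w$. Along the segment $\Phi$ equals $u(x,s,\theta')$, which is affine. The plane minus $\Phi$ is thus nonnegative and affine on the segment and vanishes inside it, so it vanishes on the whole segment. Hence the plane is \eqref{eq:plane}, and \eqref{eq:support} follows. We choose the same plane for signals with the same function $c(\cdot,s,\theta)$.

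Fix $s_1<b(\theta)$ and $x$ in the interior of $I_{s_1}$. For $s<\sigma\le s_1$, let $\Delta$ and $\Delta'$ be the increments of $c(x,\cdot,\theta)$ and $c(x,\cdot,\theta')$ over $[s,\sigma]$. Using \eqref{eq:support} in both directions gives
\[
\lambda(s)\,\Delta\le\Delta'\le\lambda(\sigma)\,\Delta .
\]
If $\Delta>0$, then $\lambda(s)\le\lambda(\sigma)$. If $\Delta=0$, then $c(\cdot,s,\theta)=c(\cdot,\sigma,\theta)$ because $0<x<1$, and so $\lambda(s)=\lambda(\sigma)$. Thus $\lambda$ is nondecreasing.

Summing over a partition of $[0,s_1]$ places $c(x,s_1,\theta')$ between the lower and upper Stieltjes sums of $\int_0^{s_1}\lambda\dd c(x,\cdot,\theta)$. The integrand is monotone and the integrator is continuous, so $c(x,s_1,\theta')$ equals this integral. Both are affine in $x$ and they agree on an interval, so they agree at $x=0$ and $x=1$. \qed

\section{Proof of Theorem~\ref{thm:threshold}}

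\paragraph{Step 1: Incentive compatibility.} We have $p(r)\le b(\theta)$ if $r\le Q(\theta)$, and $p(r)\ge b(\theta)$ otherwise. The second-price menu therefore generates
\[
U^{S}(\theta)=\int_0^{Q(\theta)}u(1,p(r),\theta)\dd r=\int_0^1u^+(1,p(r),\theta)\dd r,
\]
and no deviation yields more than the last integral. Hence the menu is IC and $U^S\le U^*$.

\paragraph{Step 2: Multipliers.} Suppose $\Theta=\{\theta_0<\dots<\theta_m\}$. Write $b_j=b(\theta_j)$, $w_j(s)=u^+(1,s,\theta_j)$ and $\phi_j=\Phi_{\theta_{j-1}\theta_j}(1,\cdot)$. Each $\phi_j$ is convex and nondecreasing.

\begin{claim}\label{cl:mult}
Let $\chi:[0,1]\to\mathbb R$ be convex and nondecreasing, and let $l\le m$. There are $\alpha\in\mathbb R$ and $\nu_0,\dots,\nu_l\ge0$ such that $\chi(w_l(s))\le\alpha+\sum_{j\le l}\nu_jw_j(s)$ for all $s$, with equality for $s\in\{0,b_0,\dots,b_l\}$.
\end{claim}

\begin{proof}
For $l=0$, use the chord of $\chi$ over $[0,1]$. For $l\ge1$, let $a=w_l(b_{l-1})=\phi_l(0)$. Set $\nu_l=(\chi(a)-\chi(0))/a$, or $\nu_l=0$ if $a=0$. The function $\tilde\chi(y)=\chi(y)-\nu_ly$ is convex and nondecreasing on $[a,1]$. By convexity,
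\[
\chi(y)\le\nu_ly+\tilde\chi(\max\{y,a\}),\qquad\text{with equality for }y\in\{0\}\cup[a,1].
\]
Also $\max\{w_l(s),a\}=\phi_l(w_{l-1}(s))$ for all $s$. Put $y=w_l(s)$ and apply the induction hypothesis to $\tilde\chi\circ\phi_l$. This gives the inequality, with equality at $0,b_0,\dots,b_{l-1}$. Equality also holds at $b_l$, since $w_l(b_l)=0$ and $w_j(b_l)=w_j(b_{l-1})=0$ for $j<l$.
\end{proof}

Let $m\ge1$. We have $w_m\le\phi_m\circ w_{m-1}$, with equality on $[0,b_{m-1}]$. The claim therefore gives $\alpha$ and $\nu_j\ge0$ with
\begin{equation}\label{eq:dual}
w_m(s)\le\alpha+\sum_{j<m}\nu_jw_j(s),\qquad\text{with equality for }s\in\{0,b_0,\dots,b_{m-1}\}.
\end{equation}

Now take any outcome with $x>0$ and $w=u(x,s,\theta_m)\ge0$. Let $s'$ be the largest signal with $u(1,s',\theta_m)=w/x$, and let $v_j=u^+(x,s,\theta_j)$. Lemma~\ref{lem:phi}(i) and WDCE give $w/x\le\Phi_{\theta_j\theta_m}(1,v_j/x)$. Lemma~\ref{lem:phi}(ii) then gives $x\,w_j(s')\le v_j$. Multiplying \eqref{eq:dual} at $s'$ by $x$ yields
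\begin{equation}\label{eq:dual2}
u(x,s,\theta_m)\le\alpha x+\sum_{j<m}\nu_j\,u^+(x,s,\theta_j).
\end{equation}
This also holds when $x=0$.

\paragraph{Step 3: Finite type spaces.} We show by induction on $m$ that $U\le U^S$ for every upward IC menu. For the lowest type, $U(\theta_0)\le Q(\theta_0)=U^S(\theta_0)$. Suppose the bound holds below $\theta_m$. By obedience, \eqref{eq:dual2} holds almost surely under $G_{\theta_m}$. Taking expectations,
\begin{align*}
U(\theta_m)&\le\alpha Q(\theta_m)+\sum_{j<m}\nu_jV(G_{\theta_m},\theta_j)\le\alpha Q(\theta_m)+\sum_{j<m}\nu_jU^S(\theta_j)\\
&=\int_0^{Q(\theta_m)}\Big[\alpha+\sum_{j<m}\nu_jw_j(p(r))\Big]\dd r=U^S(\theta_m).
\end{align*}
The last equality holds because $p(r)\in\{0,b_0,\dots,b_{m-1}\}$ for $r\le Q(\theta_m)$, where \eqref{eq:dual} binds.

\paragraph{Step 4: General type spaces.} Fix $\theta$. For finite $D$ with largest element $\theta$, Step~3 gives $U^*(\theta)\le\int_0^{Q(\theta)}u(1,p_D(r),\theta)\dd r$, where $p_D$ is defined using only types in $D$.

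For each rational $r\le Q(\theta)$, choose countably many types that approach the supremum defining $p(r)$. Let $D$ increase through finite sets that exhaust all the chosen types. Since $Q(t)<r$ implies $Q(t)<r'$ for some rational $r'<r$, we get $p_D(r)\uparrow p(r)$ for every $r\le Q(\theta)$. Dominated convergence gives $U^*(\theta)\le U^S(\theta)$. \qed

\section{Proof of Theorem~\ref{thm:fixed}}

For any IC menu, $U=\max_{\theta'}V(G_{\theta'},\cdot)$ is Lipschitz. Also $U(t)\ge\E_{G_\theta}[u(x,s,t)]$, with equality at $t=\theta$. Hence
\begin{equation}\label{eq:env}
U'(\theta)=\E_{G_\theta}[u_\theta(x,s,\theta)]\qquad\text{for almost every }\theta.
\end{equation}
Since $Q$ and $U^\dagger$ are continuous and $u_s<0$, the function $s^\dagger$ is continuous. So $U^\dagger$ is continuously differentiable, with derivative $u_\theta(Q(\theta),s^\dagger(\theta),\theta)$. By Claim~\ref{cl:block}, $U^\dagger(\low)=Q(\low)$. By IC, $s^\dagger$ is strictly increasing.

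We use two consequences of Assumption~\ref{as:smooth}. First, $U^\dagger(t)>0$ for $t>\low$. Indeed, a type between $\low$ and $t$ weakly prefers his own outcome to $(0,0)$, so $t$ strictly prefers that outcome. Second,
\begin{equation}\label{eq:strict}
u(Q(\theta),s^\dagger(\theta),t)<U^\dagger(t)\qquad\text{for }t<\theta.
\end{equation}
Indeed, a type between $t$ and $\theta$ weakly prefers his own outcome to that of $\theta$, so $t$ strictly prefers that type's outcome.

\paragraph{Step 1: Sufficiency.} In an IC menu, $G_\theta$ is concentrated on $A(\theta)$. This follows from obedience and, when $Q(\low)=0$, from $V(G_\theta,\low)\le U(\low)=0$. Integrate \eqref{eq:test} against $G_\theta$. The terms evaluated at $s^\dagger(\theta)$ are affine in $x$, so \eqref{eq:env} gives
\[
(U-U^\dagger)'\le\mu\cdot(U-U^\dagger)\qquad\text{almost everywhere.}
\]
As $\mu$ is bounded and $U(\low)\le U^\dagger(\low)$, Gronwall's inequality gives $U\le U^\dagger$.

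\paragraph{Step 2: An improving lottery.} Suppose \eqref{eq:test} fails at an interior $\theta$ and at $(x_1,s_1)\in A(\theta)$. Write $q=Q(\theta)\in(0,1)$ and $\sigma=s^\dagger(\theta)\in(0,\bar s)$.

If $x_1=0$, then $s_1=0$. If $x_1>0$, the signals $s$ with $(x_1,s)\in A(\theta)$ form a nondegenerate interval, by Assumption~\ref{as:smooth}. Moving $s_1$ slightly, we may then assume that $u(x_1,s_1,\theta)>0$, and that $u(x_1,s_1,\low)<0$ if $Q(\low)=0$.

Let $G^\varepsilon$ put probability $\varepsilon$ on $(x_1,s_1)$ and the rest on $(x_\varepsilon,s_\varepsilon)$, where $x_\varepsilon=(q-\varepsilon x_1)/(1-\varepsilon)$. Then $q(G^\varepsilon)=q$. Since $u$ is affine in $x$, the difference $\Delta_\varepsilon(t)=\E_{G^\varepsilon}[u(x,s,t)]-u(q,\sigma,t)$ equals
\[
\varepsilon\,[u(x_1,s_1,t)-u(x_1,\sigma,t)]+(1-\varepsilon)\,[u(x_\varepsilon,s_\varepsilon,t)-u(x_\varepsilon,\sigma,t)].
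\]
For small $\varepsilon$, choose $s_\varepsilon$ so that $\Delta_\varepsilon(\theta)=0$. With $d=u(x_1,s_1,\theta)-u(x_1,\sigma,\theta)$, the implicit function theorem gives $s_\varepsilon=\sigma-\varepsilon d/u_s(q,\sigma,\theta)+o(\varepsilon)$. Therefore, uniformly in $t$,
\[
\frac{\Delta_\varepsilon'(t)}{\varepsilon}\to u_\theta(x_1,s_1,t)-u_\theta(x_1,\sigma,t)-\frac{u_{s\theta}(q,\sigma,t)}{u_s(q,\sigma,\theta)}\,d .
\]
The limit is positive at $t=\theta$, because \eqref{eq:test} fails. So there is $\eta>0$ such that, for all small $\varepsilon$ and all $t\in[\theta-\eta,\theta+\eta]$, we have $\Delta'_\varepsilon(t)>0$ and type $t$ accepts both outcomes. For these types, $V(G^\varepsilon,t)=u(q,\sigma,t)+\Delta_\varepsilon(t)$.

\paragraph{Step 3: Lower types are deterred.} We check that $V(G^\varepsilon,t)\le U^\dagger(t)$ for all $t<\theta$ when $\varepsilon$ is small. On $[\theta-\eta,\theta]$ this holds because $\Delta_\varepsilon\le0$.

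On $[\low,\theta-\eta]$, the function $V(G^\varepsilon,\cdot)$ converges uniformly to $u^+(q,\sigma,\cdot)$. By \eqref{eq:strict}, this limit is strictly below $U^\dagger$ wherever $U^\dagger>0$. If $Q(\low)>0$, compactness finishes the check.

If $Q(\low)=0$, then \eqref{eq:strict} gives $u(q,\sigma,\low)<0$. Together with the choice of $(x_1,s_1)$, this makes $V(G^\varepsilon,\cdot)$ vanish on a fixed neighborhood of $\low$ for all small $\varepsilon$. Compactness applies outside that neighborhood.

\paragraph{Step 4: Conclusion.} Claim~\ref{cl:block} now gives $U^*\ge V(G^\varepsilon,\cdot)$. At $\theta$, the functions $V(G^\varepsilon,\cdot)$ and $U^\dagger$ agree, and the slope of the first is larger by $\Delta_\varepsilon'(\theta)>0$. So $U^*>U^\dagger$ just above $\theta$.

For the last statement of the theorem, note that $(q,\sigma)$ is interior to $A(\theta)$. If \eqref{eq:test} holds, then for $x$ near $q$ the signal $\sigma$ is a local maximizer of $u_\theta(x,\cdot,\theta)-\mu(\theta)u(x,\cdot,\theta)$. Hence $u_{s\theta}(x,\sigma,\theta)=\mu(\theta)u_s(x,\sigma,\theta)$ for $x$ near $q$, and by linearity for all $x$. \qed

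\section{Proof of Proposition~\ref{prop:value}}

By Theorem~\ref{thm:opt}(ii), it suffices to prove the upper bounds for the highest type of a finite type space $\{\theta_0<\dots<\theta_m\}$. Write $Q_j=Q(\theta_j)$ and $c_j=c(\cdot,\theta_j)$. Assumption~\ref{as:sc} implies that if $c_j$ rises by at most $1$ over an interval, then $c_l$ rises by no more over that interval for every $l>j$.

Let $\sigma_0=0$, and let $\sigma_{j+1}$ be the least signal $\sigma_{j+1}\ge\sigma_j$ with $c_j(\sigma_{j+1})-c_j(\sigma_j)=Q_{j+1}-Q_j$. By induction $c_j(\sigma_j)\le Q_j-Q_0$, so this signal exists and is at most $b(\theta_j)$. Define $M(0)=Q_0$ and $M(s)=Q_j+c_j(s)-c_j(\sigma_j)$ on $[\sigma_j,\sigma_{j+1}]$. Then $M(\sigma_j)=Q_j$, and
\begin{equation}\label{eq:M}
c_l(s')-c_l(s)\le M(s')-M(s)\qquad\text{for }s\le s'\le\sigma_{\min\{l+1,m\}}.
\end{equation}
For $\sigma_l\le s\le s'\le\sigma_m$ the reverse inequality holds. So the outcomes $(Q_j,\sigma_j)$ form an upward IC menu, and $U^\dagger(\theta_m)\ge Q_m-K$, where $K=c_m(\sigma_m)\le Q_m-Q_0$.

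\paragraph{Part (i).} Draw $(x,s)$ from the optimal lottery $G$ of $\theta_m$, and let $y=M(\min\{s,\sigma_m\})+1-Q_m\in[0,1]$. By \eqref{eq:M},
\[
U^*(\theta_m)-U^\dagger(\theta_m)\le\E[K-c_m(s)]\le\E[1-y].
\]
We claim that $\E[(1-y)\ind{y\le\rho}]\le\rho$ for $\rho\in[0,1)$. Let $r=\rho-1+Q_m$. If $r<Q_0$, the event $\{y\le\rho\}$ is empty. Otherwise $Q_j\le r<Q_{j+1}$ for some $j<m$. On that event $s<\sigma_{j+1}$, so $c_j(s)\le y$ by \eqref{eq:M}. Hence
\[
r\ge Q_j\ge V(G,\theta_j)\ge\E[(x-y)\ind{y\le\rho}]\ge\E[(1-y)\ind{y\le\rho}]-(1-Q_m),
\]
which proves the claim. For every $y\in[0,1]$,
\[
1-y\le\frac1e+\int_0^{1-1/e}\frac{(1-y)\ind{y\le\rho}}{e(1-\rho)^2}\dd\rho,
\]
with equality when $y\le1-1/e$. Taking expectations gives
\[
\E[1-y]\le\frac1e+\int_0^{1-1/e}\frac{\rho\dd\rho}{e(1-\rho)^2}=1-\frac1e .
\]

\paragraph{Part (ii).} For $r\in(Q_j,Q_{j+1}]$ we have $p(r)=b(\theta_j)\ge\sigma_{j+1}$. So \eqref{eq:M} gives $c_m(p(r))\ge K-(Q_m-r)$. Integrating over $r\in[Q_m-K,Q_m]$ and using Theorem~\ref{thm:threshold}, we get $U^*(\theta_m)\le Q_m-K^2/2$. The gain is thus at most $K-K^2/2\le1/2$.

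For sharpness, let $\theta_j=(j+1)/m$, $Q_j=j/m$ and $c(s,\theta)=s+m(s-\theta)^+$. For $j<m$,
\[
b(\theta_j)=\theta_j+\frac{1-\theta_j}{m+1}<\theta_{j+1}.
\]
Every higher type has cost $s$ on $[0,b(\theta_j)]$ while $c_j$ is convex, so WDCE holds. Without coordination, induction on the adjacent upward constraints forces $\theta_j$ to send at least $j/m$, so $U^\dagger=0$. On the other hand,
\[
U^*(\theta_m)=\frac1m\sum_{j<m}\big(1-b(\theta_j)\big)=\frac{m-1}{2(m+1)}\to\frac12 .
\]

\paragraph{Part (iii).} Take two types, and let $0<\varepsilon<1\le\kappa$. A loser of either type has cost $\kappa s$. A winner has cost $s$ if his type is $\theta_0$ and $\varepsilon s$ if it is $\theta_1$. Then $u(x,s,\theta_1)-u(x,s,\theta_0)=(1-\varepsilon)xs$ increases in $(x,s)$, and Assumptions~\ref{as:reg} and~\ref{as:sc} hold.

Let $Q(\theta_0)=0$ and $Q(\theta_1)=q<1$. The least sure signal that deters $\theta_0$ is $s=q/(q+(1-q)\kappa)$, so $U^\dagger(\theta_1)=(1-\varepsilon)qs$. The second-price menu gives $\theta_1$ utility $(1-\varepsilon)q$. Let $\kappa\to\infty$, and then $q\to1$ and $\varepsilon\to0$. \qed

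\begin{thebibliography}{99}

\bibitem[Arnott and Stiglitz(1988)]{AS} Arnott, R. and Stiglitz, J.~E. (1988). Randomization with asymmetric information. NBER Working Paper 2507.

\bibitem[Carroll and Segal(2019)]{CS} Carroll, G. and Segal, I. (2019). Robustly optimal auctions with unknown resale opportunities. \emph{Review of Economic Studies}, 86(4):1527--1555.

\bibitem[Che and Gale(1998)]{CG} Che, Y.-K. and Gale, I. (1998). Standard auctions with financially constrained bidders. \emph{Review of Economic Studies}, 65(1):1--21.

\bibitem[Condorelli(2012)]{Con} Condorelli, D. (2012). What money can't buy: Efficient mechanism design with costly signals. \emph{Games and Economic Behavior}, 75(2):613--624.

\bibitem[Frankel and Kartik(2026)]{FK} Frankel, A. and Kartik, N. (2026). How wasteful is signaling? arXiv:2601.14454.

\bibitem[Gauthier and Laroque(2014)]{GL} Gauthier, S. and Laroque, G. (2014). On the value of randomization. \emph{Journal of Economic Theory}, 151:493--507.

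\bibitem[Hartline and Roughgarden(2008)]{HR} Hartline, J.~D. and Roughgarden, T. (2008). Optimal mechanism design and money burning. In \emph{Proceedings of the 40th ACM Symposium on Theory of Computing}, pages 75--84.

\bibitem[Hellwig(2007)]{Hel} Hellwig, M.~F. (2007). The undesirability of randomized income taxation under decreasing risk aversion. \emph{Journal of Public Economics}, 91:791--816.

\bibitem[Li and Qiu(2023)]{LQ} Li, Y. and Qiu, X. (2023). Mechanism design under costly signaling: the value of non-coordination. arXiv:2302.09168, revised version.

\bibitem[Li and Qiu(2026)]{LQ2} Li, Y. and Qiu, X. (2026). Allocating resources under strategic misrepresentation. arXiv:2603.04173.

\bibitem[Maskin and Riley(1984)]{MR} Maskin, E. and Riley, J. (1984). Optimal auctions with risk averse buyers. \emph{Econometrica}, 52(6):1473--1518.

\bibitem[Maskin and Tirole(1992)]{MT} Maskin, E. and Tirole, J. (1992). The principal-agent relationship with an informed principal, II: Common values. \emph{Econometrica}, 60(1):1--42.

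\bibitem[Matthews(1987)]{Mat} Matthews, S. (1987). Comparing auctions for risk averse buyers: A buyer's point of view. \emph{Econometrica}, 55(3):633--646.

\bibitem[Moore(1984)]{Moo} Moore, J. (1984). Global incentive constraints in auction design. \emph{Econometrica}, 52(6):1523--1535.

\bibitem[Perez-Richet and Skreta(2024)]{PS} Perez-Richet, E. and Skreta, V. (2024). Score-based mechanisms. arXiv:2403.08031.

\bibitem[Pratt(1964)]{Pra} Pratt, J.~W. (1964). Risk aversion in the small and in the large. \emph{Econometrica}, 32(1/2):122--136.

\bibitem[Riley(1979)]{Ril} Riley, J.~G. (1979). Informational equilibrium. \emph{Econometrica}, 47(2):331--359.

\bibitem[Saitoh and Serizawa(2008)]{SS} Saitoh, H. and Serizawa, S. (2008). Vickrey allocation rule with income effect. \emph{Economic Theory}, 35(2):391--401.

\bibitem[Strausz(2006)]{Str} Strausz, R. (2006). Deterministic versus stochastic mechanisms in principal-agent models. \emph{Journal of Economic Theory}, 128(1):306--314.

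\end{thebibliography}

\end{document}
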